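# On the τ-functions of the periodic Degasperis–Procesi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parametric formula which expresses the $N$-soliton solution of the Degasperis–Procesi (DP) equation by two pfaffians is extended to spectral curves of arbitrary, possibly infinite, genus. The pfaffians are replaced by two translates of one Prym theta function, and the resulting solutions are real, smooth and global. Conversely, it is proved that every smooth spatially periodic solution with nowhere vanishing momentum is given by this formula. No smallness, genericity or finite-gap assumption is made.

## 1. Introduction

This article is concerned with the periodic problem for the Degasperis–Procesi (DP) equation [1, 2]
$$u_t+3\kappa^3u_x-u_{txx}+4uu_x=3u_xu_{xx}+uu_{xxx}.$$
The function $u(x-\kappa^3t,t)+\kappa^3$ solves the same equation with $\kappa=0$. We therefore work with
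$$m_t+um_x+3u_xm=0,\qquad m=u-u_{xx}, \tag{1.1}$$
and call $m$ the momentum.

Matsuno [3] found the $N$-soliton solution in parametric form. Feng, Maruno and Ohta [4] derived it from the pseudo 3-reduction of the $C_\infty$ two-dimensional Toda system. For $\kappa=1$ their result reads
$$u=-\Big(\ln\frac{g_1}{g_2}\Big)_s,\qquad x=y-\ln\frac{g_1}{g_2},\qquad t=s, \tag{1.2}$$
where $g_1,g_2$ are pfaffians and $y,s$ are the Toda times $x_1,x_{-1}$.

Less is known about solutions which do not decay. Periodic travelling waves are studied in [5], and small quasi-periodic solutions are obtained by KAM theory in [6]. Hou, Zhao, Fan and Qiao [7] gave Riemann theta representations on trigonal curves of finite genus, for complex-valued solutions which are assumed to be smooth and to start from stationary data of the hierarchy. Shi and Feng [8] recently constructed BKP and Sawada–Kotera pfaffians on elliptic backgrounds.

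For the KdV and Camassa–Holm equations, whose Lax operators have order two, the periodic problem is solved in infinite genus [9, 10]; see [11] for parametric Camassa–Holm formulae in finite genus. The Lax operator of the DP equation is non-self-adjoint and has order three. For periodic operators of this kind, McKean [12] and Badanin and Korotyaev [13] describe the whole spectral curve when the coefficients are small. We know of no formula for the general periodic DP solution with $m>0$.

The objective of this paper is to give such a formula. In section 2 we construct τ-functions from an arbitrary finite, or rapidly shrinking infinite, family of spectral gaps. We show that they give global smooth solutions (Theorem 2.6) and satisfy the bilinear equations of [4]. In section 3 we prove that they give **all** smooth periodic solutions with nowhere vanishing momentum (Theorem 3.4).

Several ideas are borrowed. The reciprocal transformation is from [2]. In finite genus, our wave function is the Prym Baker–Akhiezer function of [14, 15]. Counting zeros on real ovals is standard in finite-gap theory [16, 17], and theta series of infinite genus appear in [9, 18]. The three-point spectrum and the reduction to a second order equation are due to McKean [12].

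## 2. The DP equation and Prym theta functions

Let $\lambda(p)=p^3-p$. The pseudo 3-reduction pairs two parameters by $p^2-pp^*+p^{*2}=1$. The choice $p^*=-\bar p$ leads to the arc of hyperbola
$$\mathcal H=\{p:\ \operatorname{Re}p>0,\ \operatorname{Im}p>0,\ 3(\operatorname{Re}p)^2-(\operatorname{Im}p)^2=1\},$$
which $\lambda$ maps bijectively onto $(-\infty,-2/\sqrt{27})$.

A *slit system* is a family of disjoint compact arcs $I_j\subset\mathcal H$, $j\in J$, of diameters $r_j>0$. Here $J=\{1,\dots,N\}$ with $N\ge0$, or $J=\mathbb N$. Fix $p_j\in I_j$. If $J=\mathbb N$, we require
$$\inf_{j\ne k}|p_j-p_k|>0,\qquad r_j=O(|p_j|^{-n})\quad\text{for every }n. \tag{2.1}$$

Put $I_{-j}=-\bar I_j$, and let $D$ be the plane cut along all the slits $I_{\pm j}$, $\bar I_{\pm j}$. Gluing each point $p$ on a bank of a slit to $\bar p$ gives a Riemann surface $\Gamma$. The two banks of $I_{\pm j}$ become a closed curve $\Gamma_{\pm j}$, which we call an *oval*. The map $\lambda:\Gamma\to\mathbb C$ is three-sheeted, and it is ramified at $\pm1/\sqrt3$ and at two points of each oval. The involution $\sigma:p\mapsto-p$ exchanges $\Gamma_j$ and $\Gamma_{-j}$.

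When we write $p\to\infty$, the point $p$ keeps a fixed positive distance from the slits. *Large contours* are a sequence of curves $|\lambda(p)|=\text{const}$ tending to infinity in this sense. They exist by (2.1). The next two lemmas are proved in Appendix A.

**Lemma 2.1.** *There are unique functions $\Omega_{\pm1}$ and $E_j$ $(j\in J)$ on $D$, continuous up to the banks, with the following properties.*

1. *$\Omega_{\pm1}-p^{\pm1}$ is holomorphic, bounded, odd, real on $\mathbb R$, and tends to $0$ as $p\to\infty$. On $I_{\pm k}$ we have $\operatorname{Im}\Omega_1=U_k/2$ and $\operatorname{Im}\Omega_{-1}=V_k/2$, with constants $U_k,V_k$.*
2. *$E_j$ is holomorphic, $E_j(-p)=\overline{E_j(\bar p)}=1/E_j(p)$, and $E_j(0)=E_j(\infty)=1$. Its winding number around $I_{\pm k}$ is $\delta_{jk}$. On $I_{\pm k}$ we have $|E_j|=e^{-B_{jk}}$, with constants $B_{jk}=B_{kj}$.*

For $z\in\mathbb R^J$ define
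$$\theta(z)=\sum_ne^{-n\cdot Bn+in\cdot z},\qquad T(p,z)=\sum_ne^{-n\cdot Bn+in\cdot z}\prod_jE_j(p)^{n_j}, \tag{2.2}$$
where $n$ runs over the finitely supported vectors in $\mathbb Z^J$. For $N$ slits, $\Gamma\cup\{\infty\}$ has genus $2N$ and $\theta$ is the Prym theta function of $\sigma$. From now on
$$z=Z+Uy+Vs,\qquad Z\in\mathbb R^J\ \text{arbitrary}.$$

**Lemma 2.2.**

1. *The series (2.2) and all their derivatives in $y,s$ converge uniformly in $z$ and for bounded $p$, banks included. Moreover $\inf\theta>0$.*
2. *As $p\to\infty$, the functions $\Omega_{\pm1}$ and $T=\theta+O(1/p)$ have full asymptotic expansions in $1/p$. These are uniform in $z$ and can be differentiated in $y,s$.*
3. *If $J=\mathbb N$ and $p\in\{0,1\}$, then $T(p,z)$ is the limit in $C^\infty_{\rm loc}(\mathbb R^2_{y,s})$ of the same function for the first $N$ slits. The numbers $\Omega_{\pm1}(1)$ converge too.*

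A meromorphic function $R$ on $\Gamma$ is *real* if $R(\bar p)=\overline{R(p)}$. It then takes real values on $\mathbb R$ and on the ovals.

**Lemma 2.3.** *Let $R$ be a real meromorphic function on $\Gamma$.*

1. *If $R\sim cp^d$ on large contours, with $c\neq0$, then $R$ has $d$ more zeros than poles inside all but finitely many of them.*
2. *Suppose that $R$ has at most one simple pole on each oval and no other poles, and tends to a finite limit $c$ on large contours. Then $R\equiv c$.*

**Proof.** Part 1 is the argument principle. For part 2, suppose $R(p_0)=c'\ne c$ with $p_0$ real. By part 1, $R-c'$ has as many zeros as poles. On an oval with a pole it changes sign at the pole, so it has a zero on that oval. The zero $p_0$ is then one too many. Thus $R=c$ on $\mathbb R$, and hence everywhere. ∎

We introduce the wave function
$$\Phi(y,s,p)=e^{y\Omega_1(p)+s\Omega_{-1}(p)}\,\frac{T(p,z)}{\theta(z)}.$$

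**Lemma 2.4.** *For $p\in I_{\pm k}$,*
$$\Phi(y,s,\bar p)=e^{iZ_k+B_{kk}}E_k(p)\,\Phi(y,s,p). \tag{2.3}$$
*For every $z$, the function $T(\cdot,z)$ has one simple zero on each oval and no other zeros.*

**Proof.** On $I_{\pm k}$ we have $E_j(\bar p)=e^{2B_{jk}}E_j(p)$. Shifting $n_k$ by one in (2.2) gives
$$T(\bar p,z)=\varepsilon(p)T(p,z),\qquad \varepsilon=e^{iz_k+B_{kk}}E_k. \tag{2.4}$$
Since $\Omega_1(\bar p)=\Omega_1(p)-iU_k$ and $\Omega_{-1}(\bar p)=\Omega_{-1}(p)-iV_k$ there, (2.3) follows.

By (2.4), $T$ is a holomorphic section of a line bundle on $\Gamma$. On each oval the transition factor $\varepsilon$ has modulus one and winding number one. As $T\to\theta>0$ at infinity, the argument principle shows that a large contour encloses as many zeros as ovals.

Replacing $n$ by $-n$ gives $T(\bar p,z)=\overline{T(p,z)}$. Hence $\varepsilon^{1/2}T$ is real on each oval. It changes sign after one circuit, so each oval carries a zero. This accounts for all the zeros. ∎

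**Lemma 2.5.** *There are smooth real functions $a(y,s)$, $v(y,s)$ such that*
$$\Phi_{yyy}+a\Phi_y=\lambda\Phi,\qquad \Phi_{ys}=v\Phi,\qquad \lambda\Phi_s=v\Phi_{yy}-v_y\Phi_y-\Phi. \tag{2.5}$$
*Moreover $\Phi_y/\Phi>0$ for $p>0$.*

**Proof.** The factor in (2.3) does not depend on $y,s$. So any derivative of $\Phi$ in $y,s$, divided by $\Phi$, is a real meromorphic function on $\Gamma$. It has at most one simple pole on each oval, and its only other possible pole is $p=0$.

Put $w=\Phi_y/\Phi$ and $\tilde w=\Phi_s/\Phi$. Since $T(0,z)=\theta(z)$, we have $w=O(p)$ and $\tilde w=1/p+O(p)$ at $p=0$. At infinity,
$$w=p+w_1/p+\cdots,\qquad \tilde w=v/p+\cdots,$$
which defines $w_1$ and $v$. Set $a=-1-3w_1$. Then $w_s=\tilde w_y$ gives $a_s=-3v_y$. Consider
$$\frac{\Phi_{yyy}+a\Phi_y}{\Phi}-\lambda=w^3+3ww_y+w_{yy}+aw-\lambda,\qquad \frac{\Phi_{ys}}{\Phi}=w_s+w\tilde w.$$
Both functions are regular at $p=0$ and have finite limits at infinity. By Lemma 2.3 they do not depend on $p$. The first vanishes at $p=0$ and the second tends to $v$. This proves the first two equations.

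Differentiating the first equation in $s$ and using the second, we obtain
$$\lambda\Phi_s=v\Phi_{yy}-v_y\Phi_y+(v_{yy}+av)\Phi.$$
Dividing by $\Phi$ and letting $p\to0$ gives $v_{yy}+av=-1$.

Finally, $w$ has one more zero than it has poles, and each oval with a pole carries a zero. Thus $p=0$ is its only real zero. As $w\sim p$, it is positive for $p>0$. ∎

**Theorem 2.6.** *Take any slit system and any $Z\in\mathbb R^J$. Put $A_j=\arg E_j(1)$ and*
$$g_1=\theta(Z+Uy+Vs),\qquad g_2=\theta(Z+A+Uy+Vs).$$
*Then*
$$u=\Omega_{-1}(1)-\Big(\ln\frac{g_1}{g_2}\Big)_s,\qquad x=\Omega_1(1)\,y+\Omega_{-1}(1)\,s-\ln\frac{g_1}{g_2},\qquad t=s \tag{2.6}$$
*defines a single-valued real solution of (1.1) on $\mathbb R^2$. It is bounded with all its derivatives, and $\inf m>0$.*

*If $YU_j\in2\pi\mathbb Z$ for some $Y>0$ and all $j$, then $u$ has period $Y\Omega_1(1)$ in $x$. If $J=\mathbb N$, then $u$ is the limit in $C^\infty_{\rm loc}$ of the $N$-phase solutions given by the first $N$ slits.*

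**Proof.** Since $g_2=T(1,z)$, we have $e^x=f:=\Phi(y,s,1)$ and $u=x_s$. By Lemmas 2.2 and 2.5, $x_y=f_y/f$ is a positive continuous function on the compact torus $(\mathbb R/2\pi\mathbb Z)^J$. It therefore has a positive lower bound. Thus $(y,s)\mapsto(x,t)$ is a diffeomorphism of $\mathbb R^2$. With $\rho=1/x_y=f/f_y$,
$$\partial_x=\rho\,\partial_y,\qquad \partial_t+u\partial_x=\partial_s.$$

As $\lambda(1)=0$, equations (2.5) give $f_{ys}=vf$ and $vf_{yy}-v_yf_y=f$. The first yields $u+u_x=f_{ys}/f_y=v\rho$. Using $\rho_y=1-\rho f_{yy}/f_y$ and the second, we find
$$m=(1-\partial_x)(v\rho)=\rho^2\,\frac{vf_{yy}-v_yf_y}{f_y}=\rho^3.$$
Moreover $\rho_s=-\rho^2u_y=-\rho u_x$. Hence $(\partial_t+u\partial_x)m=-3u_xm$, which is (1.1). Periodicity is read off from (2.6). The bounds and the convergence follow from Lemma 2.2 and the lower bound for $x_y$. ∎

**Remark 2.7.** The bilinear equations of [4] hold in every genus. Let $\Omega_{-1}=v_0/p+\cdots$ at infinity, and set
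$$\hat g_1=e^{(1-v_0)ys/2}g_1,\qquad \hat g_2=e^{(1-v_0)ys/2+(\Omega_1(1)-1)y+(\Omega_{-1}(1)-1)s}g_2.$$
Then $u-1$ and $x-t$ are given exactly by (1.2) with $\hat g_1,\hat g_2$. Following the determinant–pfaffian identities of [4], and with Hirota's $D$-operator, put
$$\tau_1=\hat g_1\hat g_2,\qquad \tau_0=\tau_1-D_y\hat g_1\cdot\hat g_2=\tau_1/\rho,\qquad \tau_2=\tau_1-D_s\hat g_1\cdot\hat g_2=u\tau_1.$$
Formula (A.4) gives $v=v_0-2(\ln g_1)_{ys}$. Together with $u_y=v-u/\rho$, this yields $1-(\ln\tau_1)_{ys}=u/\rho$. Since $(\ln\rho)_{ys}=-u_{xx}/\rho$, we also get $1-(\ln\tau_0)_{ys}=\rho^2$. These are the $C_\infty$ Toda equations
$$(1-\tfrac12D_yD_s)\,\tau_0\cdot\tau_0=\tau_1^2,\qquad (1-\tfrac12D_yD_s)\,\tau_1\cdot\tau_1=\tau_0\tau_2.$$

**Example.** With no slits we get $u=1$, and with one slit a periodic travelling wave. To compare with [4], replace $N$ slits formally by points $p_j$, and put $p_j^*=-\bar p_j$, $k_j=p_j+p_j^*$. Then
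$$\Omega_{\pm1}=p^{\pm1},\qquad E_j=\frac{(p-p_j)(p-p_j^*)}{(p+p_j)(p+p_j^*)},\qquad iU_j=k_j,\qquad iV_j=\frac{3k_j}{k_j^2-1},$$
$$e^{iA_j}=\frac{(k_j-1)(k_j-2)}{(k_j+1)(k_j+2)},\qquad e^{-2B_{jl}}=\frac{(k_j-k_l)^2(k_j^2-k_jk_l+k_l^2-3)}{(k_j+k_l)^2(k_j^2+k_jk_l+k_l^2-3)}\quad(j\ne l).$$
Once $B_{jj}$ is absorbed into the phase constants, the terms of (2.2) with $n_j\in\{0,1\}$ are the $N$-soliton τ-functions of [3, 4], with imaginary $k_j$.

## 3. The τ-functions of an arbitrary periodic solution

Let $m(x)>0$ be smooth with period $L$. Put $y=\int_{x_0}^xm^{1/3}dx$, and let $Y$ be the increment of $y$ over a period. Primes denote derivatives in $y$. With $f=e^{x(y)}$, consider
$$\chi'''+a\chi'=\lambda\chi,\qquad a=-f'''/f'. \tag{3.1}$$
The coefficient $a$ has period $Y$. A *Floquet solution* with *multiplier* $\mu$ satisfies $\chi(y+Y)=\mu\chi(y)$. The three multipliers have product one. At $\lambda=0$ the functions $1$ and $f$ are solutions, so the multipliers there are $e^L,1,e^{-L}$.

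For any $a$, periodic or not, let $\chi$ and $\tilde\chi$ be solutions for $\lambda$ and $-\lambda$. Differentiation shows that
$$\langle\chi,\tilde\chi\rangle=\lambda\chi\tilde\chi-\chi''\tilde\chi'+\chi'\tilde\chi'' \tag{3.2}$$
does not depend on $y$. This pairing is nondegenerate for $\lambda\neq0$. Hence the multipliers at $-\lambda$ are the reciprocals of those at $\lambda$, and the discriminant $\Delta(\lambda)=\prod_{i<j}(\mu_i-\mu_j)^2$ is an even entire function.

We also use the entire function $d(\lambda)=\det(\varphi_i(jY))_{i,j=0,1,2}$, where the solutions $\varphi_i$ satisfy $\varphi_i^{(j)}(0)=\delta_{ij}$. Where $\Delta\ne0$, the three Floquet solutions $\chi_i$ and their Wronskian $W$ give
$$d=W^{-1}\prod_{i<j}(\mu_j-\mu_i)\prod_i\chi_i(0). \tag{3.3}$$

Let $\omega=e^{2\pi i/3}$ and $K_j=2\pi j/(\sqrt3\,Y)$. The following lemma is proved in Appendix B.

**Lemma 3.1.** *For each $n\ge2$ there is a real Laurent polynomial $q(k)=Yk+O(1/k)$ with the following property. Let $|k|$ be large, and let both numbers $q(\omega^{\pm1}k)-q(k)$ be at distance at least $|k|^{-n}$ from $2\pi i\mathbb Z$. Then (3.1) with $\lambda=k^3$ has a Floquet solution such that, uniformly in $y$,*
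$$\mu=e^{q(k)+O(k^{-2n})},\qquad \chi'/\chi=k+O(1/k),\qquad \chi''/\chi=k^2+O(1).$$

For real $\lambda\ne0$, the *extreme* multiplier means the one of largest modulus if $\lambda>0$, and of smallest modulus if $\lambda<0$.

**Lemma 3.2.**

1. *The extreme multiplier is simple and positive.*
2. *Counted with multiplicity, the zeros of $\Delta$ are $\pm\beta_0,\pm\alpha_j,\pm\beta_j$, where $0<\beta_0<\alpha_1\le\beta_1<\alpha_2\le\beta_2<\cdots$.*
3. *The function $d$ has one simple zero in each gap $\pm[\alpha_j,\beta_j]$, and no others. At this zero, a Floquet solution with non-extreme multiplier vanishes at $y=0$.*
4. *$\alpha_j^{1/3}=K_j+o(1)$, and $\beta_j-\alpha_j=O(j^{-n})$ for every $n$.*

**Proof.** We first count zeros. Let $l$ be a large integer. On $|k|=K_{l+1/2}$, the numbers $(\omega^{\pm1}-1)kY$ are at distance at least $\pi$ from $2\pi i\mathbb Z$. So Lemma 3.1 applies to all three cube roots of $\lambda$. With (3.3) it gives $d\sim d_0$ and $\Delta\sim-27\lambda^2d_0^2$ on these circles, where
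$$d_0(\lambda)=\prod_{0\le i<j\le2}\frac{e^{\omega^jkY}-e^{\omega^ikY}}{(\omega^j-\omega^i)k}.$$
The zeros of $d_0$ are $\pm K_j^3$, $j\ge1$, and they are simple. By Rouché's theorem, $d$ has $2l$ zeros and $\Delta$ has $4l+2$ zeros in $|\lambda|<K_{l+1/2}^3$.

Next, let $\nu=f''/f'$, so that $a=-\nu'-\nu^2$. For $X=(\chi,\chi',\chi''-\nu\chi')$, equation (3.1) becomes
$$X_1'=X_2,\qquad X_2'=\nu X_2+X_3,\qquad X_3'=-\nu X_3+\lambda X_1.$$
For $\lambda>0$, the monodromy matrix at any base point has positive entries. For $\lambda<0$, the same is true of the system for $(X_1,-X_2,X_3)(-y)$. Perron's theorem gives part 1.

The invariant plane of the two other multipliers is annihilated at each $y$ by the left Perron vector, whose third entry is nonzero. This plane is therefore the solution space of an equation
$$\chi''+c_1\chi'+c_0\chi=0, \tag{3.4}$$
with real periodic coefficients which are continuous in $\lambda\ne0$. Let $\varrho(\lambda)$ be its rotation number, that is, the mean number of zeros per period of a real solution. It is continuous, and it is an integer exactly when the multipliers of (3.4) are real.

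For small $|\lambda|$, (3.4) has a Floquet solution close to $1$ on $[0,Y]$, so $\varrho=0$. At $\lambda=\pm K_{l+1/2}^3$, the solution of Lemma 3.1 with non-real $k$ satisfies (3.4). Its argument is monotone and changes by $\pi(l+\frac12)+o(1)$ in modulus per period. Hence $\varrho=l+\frac12+o(1)$ there.

We can thus choose $0<\lambda_0<\dots<\lambda_l<K_{l+1/2}^3$ with $\varrho(\lambda_j)=j+\frac14$. Then $\Delta(\lambda_j)<0<\Delta(0)$.

Consider the solution of (3.4) with $\chi(0)=0$. Its Prüfer angle at $y=Y$ is less than $\pi j$ for $\lambda=\lambda_{j-1}$, since otherwise iteration would give $\varrho\ge j$. Likewise it exceeds $\pi j$ for $\lambda=\lambda_j$. At some intermediate $\lambda$ we therefore have $\chi(Y)=0$, and $\chi$ is a Floquet solution with real multiplier. At that point $d=0$ and $\Delta\ge0$.

So $\Delta$ has a zero in $(0,\lambda_0)$, and each $(\lambda_{j-1},\lambda_j)$ contains at least two zeros of $\Delta$ and one of $d$. The same argument applies for $\lambda<0$. These zeros exhaust the count, which proves parts 2 and 3.

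Finally take $k=re^{i\pi/3}$, so that $\lambda=-r^3$ and $q(\omega^{-1}k)-q(k)=-2i\operatorname{Im}q(k)$. The difference $q(\omega k)-q(k)$ has a large negative real part. If $\operatorname{dist}(\operatorname{Im}q(k),\pi\mathbb Z)\ge r^{-n}$, Lemma 3.1 gives a non-real multiplier, so $\lambda$ is not in a gap. Now $\operatorname{Im}q(k)=\frac{\sqrt3}2Yr+O(1/r)$ is a Laurent polynomial in $r$, and for large $j$ the $j$th gap lies between $K_{j-1/2}^3$ and $K_{j+1/2}^3$. Part 4 follows. ∎

The symmetry $u\mapsto c^{-1}u(x,t/c)$ of (1.1) multiplies $\lambda$ by $c$. We use it to arrange $\beta_0=2/\sqrt{27}$. By Lemma 3.2, the arcs of $\mathcal H$ lying over the gaps $-[\alpha_j,\beta_j]$ with $\alpha_j<\beta_j$ form a slit system, after renumbering. Let $\Gamma$ be its surface. We take $|\lambda|=K_{l+1/2}^3$ as large contours.

**Lemma 3.3.** *For a suitable $x_0$ there are Floquet solutions $\chi(y,p)$ of (3.1) with $\lambda=\lambda(p)$ and $\chi(0,p)=1$, which are real meromorphic functions of $p\in\Gamma$, and which have the following properties.*

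1. *$\chi(y,0)=1$ and $\chi(y,1)=e^{x(y)-x_0}$. The multiplier $\mu(p)$ is real and holomorphic on $\Gamma$.*
2. *On large contours, $\chi'/\chi=p+O(1/p)$ and $\chi''/\chi=p^2+O(1)$.*
3. *The only poles of $\chi$ are one simple pole $\gamma_{\pm j}$ on each oval $\Gamma_{\pm j}$, at a point independent of $y$.*
4. *The function $Q(p)=\langle\chi(\cdot,p),\chi(\cdot,-p)\rangle$ has divisor*
$$\mathcal R+(0)-\gamma-\sigma\gamma,$$
*where $\mathcal R$ is the ramification divisor of $\lambda$ and $\gamma=\sum_{j}(\gamma_j+\gamma_{-j})$.*

**Proof.** Cut the $\lambda$-plane along $\pm[\beta_0,\infty)$. There the roots of $p^3-p=\lambda$ and the multipliers are holomorphic. Match the roots equal to $1,0,-1$ at $\lambda=0$ with the multipliers equal to $e^L,1,e^{-L}$. This defines $\mu(p)$.

Across each cut, the real root and the extreme multiplier continue to themselves. The two other roots are exchanged. The two other multipliers are exchanged where $\Delta<0$, and are real and unchanged on the gaps. This is the gluing rule of $\Gamma$. Isolated singularities are removable, so $\mu$ is real and holomorphic on $\Gamma$. The identity $\mu(-p)=1/\mu(p)$ holds near $p=0$, and hence everywhere.

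Cramer's rule gives a meromorphic eigenvector of the monodromy for $\mu(p)$. After division by a power of a local parameter, it defines a nonzero Floquet solution at every point of $\Gamma$. Countably many points lie over zeros of $\Delta$, and each of their solutions has countably many zeros. Choose $x_0$ so that none of them vanishes at $y=0$, and normalize by $\chi(0,p)=1$. By (3.3) and Lemma 3.2, $\chi$ has at most one simple pole on each oval, no other poles, and no pole on $\mathcal R$. Part 1 is now clear.

On a large contour let $k=p+O(1/p)$ be a cube root of $\lambda$. At the point $p>0$, both $\mu(p)$ and the multiplier of Lemma 3.1 are the extreme one. By continuity they agree along the contour. This gives part 2, and hence $Q\sim3p^3$.

Let $p\ne p'$ be close to a ramification point, with $\lambda(p)=\lambda(p')$. A shift by $Y$ multiplies the constant $\langle\chi(\cdot,p'),\chi(\cdot,-p)\rangle$ by $\mu(p')/\mu(p)\ne1$, so this constant is zero. In the limit, $Q$ vanishes on $\mathcal R$. Also $Q(0)=0$.

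Inside a contour enclosing $2N$ ovals, $Q$ thus has at least $4N+3$ zeros and at most $4N$ poles. By Lemma 2.3 both numbers are exact. This proves parts 3 and 4. ∎

**Theorem 3.4.** *Let $u$ be a real $C^\infty$ solution of (1.1) on a time interval containing $0$. Suppose that $u$ is periodic in $x$ and that $m(\cdot,0)$ has no zeros. Then*
$$u(x,t)=c\,u_*(x-x_*,\,ct) \tag{3.5}$$
*for some real $c\ne0$ and $x_*$. Here $u_*$ is the solution (2.6) for some $Z\in\mathbb R^J$ and some slit system such that $YU_j\in2\pi\mathbb Z$ for some $Y>0$ and all $j$. Conversely, every function of this form is a global smooth periodic solution with nowhere vanishing momentum.*

**Proof.** The converse is Theorem 2.6. For the direct statement, scale $u$ so that $m(\cdot,0)>0$ and $\beta_0=2/\sqrt{27}$, and take the slit system above.

*Choice of $Z$.* For $j\in J$ regard $\gamma_j$ as a point on a bank of $I_j$, and put
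$$F_j(Z)=e^{iZ_j/2}E_j(\gamma_j)^{1/2}\,T(\gamma_j,Z).$$
By the proof of Lemma 2.4, $F_j$ is real. It changes sign under $Z_j\to Z_j+2\pi$ and is $2\pi$-periodic in the other variables.

Set $Z_k=0$ for $k>N$. Then $(F_1,\dots,F_N)$ is a section of the sum of the $N$ coordinate Möbius bundles over the $N$-torus. The top Stiefel–Whitney class of this bundle is the product of the $N$ generators of $H^1(\mathbb T^N;\mathbb Z/2)$, which is nonzero. So the section has a zero. If $J=\mathbb N$, take a limit point of these zeros in $[0,2\pi]^J$; each $F_j$ is continuous in the product topology by Lemma 2.2. In all cases we obtain $Z$ with $T(\gamma_j,Z)=0$ for every $j\in J$.

Let $\hat\gamma$ be the zero divisor of $T(\cdot,Z)$. By Lemma 2.4 it has one point on each oval, and $\hat\gamma_j=\gamma_j$ for $j>0$. We write $\Phi(y,p)$ for $\Phi(y,0,p)$.

*The other half of the divisor.* By Lemma 2.5, the pairing (3.2) applies to $\Phi$. The function
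$$\hat Q(p)=\frac{\langle\Phi(\cdot,p),\Phi(\cdot,-p)\rangle}{\Phi(0,p)\,\Phi(0,-p)}$$
is real and meromorphic on $\Gamma$, and $\hat Q\sim3p^3$. Its numerator vanishes at $p=0$, where $\Phi\equiv1$.

The numerator also vanishes on $\mathcal R$. Indeed, let $p\neq p'$ be two roots over a point $\lambda$ of the upper half-plane. The constant $\langle\Phi(\cdot,p'),\Phi(\cdot,-p)\rangle$ equals $e^{y(\Omega_1(p')-\Omega_1(p))}$ times a bounded function of $y\in\mathbb R$. The difference $\Omega_1(p')-\Omega_1(p)$ is an unbounded holomorphic function of $\lambda$, so its real part is nonzero on a dense set. Hence the constant is zero for all such $\lambda$. Now let $p,p'$ tend to a ramification point, using (2.3) if that point lies on an oval.

By Lemma 3.3, the divisor of $\hat Q/Q$ is therefore at least
$$\sum_{j\in J}\big(\gamma_{-j}-\hat\gamma_{-j}+\sigma\gamma_{-j}-\sigma\hat\gamma_{-j}\big).$$
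Thus $\hat Q/Q$ has at most one simple pole on each oval and no others, and it tends to $1$. By Lemma 2.3 it equals $1$. This forces $\hat\gamma_{-j}=\gamma_{-j}$, so $\hat\gamma=\gamma$.

*The initial data.* For fixed $y$, the function $\chi(y,p)\Phi(0,p)/\Phi(y,p)$ is real and meromorphic on $\Gamma$. The poles of $\chi$ are cancelled by the zeros of $\Phi(0,p)$, so at most one simple pole remains on each oval. The function tends to $1$ on large contours. By Lemma 2.3,
$$\chi(y,p)=\Phi(y,p)/\Phi(0,p). \tag{3.6}$$

At $p=1$, this says that $x(y)$ differs by a constant $x_*$ from the function $x(y,0)$ of (2.6). Both momenta equal $x_y^{-3}$, so they coincide after this translation. A bounded $u$ is determined by $u-u_{xx}$. Hence $u(x,0)=u_*(x-x_*,0)$.

*All times.* For $p\in D$, the function $e^{-y\Omega_1}\Phi$ is bounded in $y\in\mathbb R$. So (3.6) gives $|\mu|=|e^{Y\Omega_1}|$, and comparison at $p=0$ gives $\mu=e^{Y\Omega_1}$. Since $\mu$ is real on the slits, $YU_j\in2\pi\mathbb Z$. Since $\mu(1)=e^L$, we have $Y\Omega_1(1)=L$. Thus $u_*$ has period $L$ at all times.

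Finally, write (1.1) as $u_t+uu_x+\frac32\partial_x(1-\partial_x^2)^{-1}u^2=0$. On compact time intervals, the difference $h$ of two smooth $L$-periodic solutions satisfies $\big|\frac{d}{dt}\|h\|_{L^2}^2\big|\le C\|h\|_{L^2}^2$. Gronwall's inequality gives (3.5). ∎

## 4. Conclusions

We have shown that the parametric formula (1.2), and the $C_\infty$ Toda equations behind it, are not restricted to solitons. With Prym theta functions in place of pfaffians, they solve the periodic initial value problem for all smooth data with nowhere vanishing momentum, of any size. The gaps of (3.1) determine $B$, $U$, $V$ and $A$, and half of the Floquet divisor fixes the phase $Z$. In particular, every such solution is a limit in $C^\infty_{\rm loc}$ of smooth multiphase solutions.

Smoothness is used for the rapid decay of the gaps, and the condition $m\ne0$ for the reciprocal transformation. Data of finite smoothness, momenta with zeros and periodic peakons are not covered.

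## Appendix A

We prove Lemmas 2.1 and 2.2. We use the following form of the maximum principle. Suppose a harmonic function is constant on a slit and has zero flux around it. Unless it is constant, it cannot attain its maximum or minimum on that slit, because Hopf's lemma would then make the flux nonzero.

Apply this inside large contours, in the upper half-plane, to the difference of two candidates for $\operatorname{Im}\Omega_{\pm1}$ or $\ln|E_j|$. This proves uniqueness in Lemma 2.1.

For existence, first keep only $N$ slits. All constants $C$ below are independent of $N$ and $j$. Fix a small $\delta>0$. For large $j$ we have $r_j<\delta/4$, and the discs $|p-p_j|\le2\delta$ are disjoint, lie in the first quadrant and meet no other slit. Put $t_j=\ln(\delta/r_j)$ and $\ell_j=\ln(2+|p_j|)$. By (2.1), $t_j/\ell_j\to\infty$ and $\sum|p_j|^{-2}<\infty$.

For the finitely many remaining $j$, replace circles about $p_j$ by fixed nested curves around $I_j$, and $t_j$ by a small positive number. This affects only the constants. Circles are always taken together with their mirror images in the two axes.

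**The functions $\Omega_{\pm1}$.** Let $\Omega_1$ and $\Omega_{-1}$ be the conformal maps of $D\cup\{\infty\}$ onto horizontal slit domains, normalized as $p+O(1/p)$ at $\infty$ and as $1/p+O(p)$ at $0$. For finitely connected domains these maps exist and are unique [19, ch. VII]. Uniqueness gives the symmetries in Lemma 2.1.

Let $h=\Omega_{\pm1}-p^{\pm1}$. Near $I_j$, cut off the function $\operatorname{Im}(p_j^{\pm1}-p^{\pm1})$ between the radii $r_j$ and $2r_j$, and do the same at the mirror images. The sum $\eta$ of these functions has Dirichlet integral at most $C\sum r_j^2$. The difference $\operatorname{Im}h-\eta$ is constant on each slit, and $\operatorname{Im}h$ has zero fluxes. Their gradients are therefore orthogonal, and $\iint|h'|^2\le C$.

It follows that $|h'|\le C/r_j$ on $|p-p_j|=2r_j$, so the oscillation of $h$ on this circle is bounded. Outside these circles, Cauchy's formula reads
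$$h(p)=h(\infty)+\sum_{\rm circles}\frac1{2\pi i}\oint\frac{h(\zeta)\,d\zeta}{p-\zeta}. \tag{A.1}$$
Subtracting a constant from $h$ in each integral, we get $|h|\le C$ outside the circles of radius $3r_j$. Univalence of $\Omega_{\pm1}$ extends this bound inside them. In particular $|U_j|+|V_j|\le C|p_j|$.

**The functions $E_j$.** Let $G_j$ be the bounded harmonic function on the upper half of $D$ which vanishes on $\mathbb R$, is constant on each slit, and has flux $2\pi\delta_{jk}$ out of $I_{\pm k}$. It is a linear combination of harmonic measures, and it is symmetric under $p\mapsto-\bar p$. Call its value on $I_{\pm k}$ $B_{jk}$. Define $E_j$ by $|E_j|=e^{-G_j}$, $E_j(\infty)=1$ and reflection in $\mathbb R$. It is real and nonzero on the imaginary axis, so $E_j(0)=1$.

By Green's formula, $B$ is symmetric and $\sum n_jG_j$ has Dirichlet integral $4\pi\,n\cdot Bn$. By the Cauchy–Schwarz inequality, the annulus $r_j<|p-p_j|<\delta$ and its mirror image each contribute at least $2\pi t_jn_j^2$. Hence
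$$n\cdot Bn\ge\sum_jt_jn_j^2. \tag{A.2}$$

The function $G_j/B_{jj}$ equals $1$ on $I_{\pm j}$ and has Dirichlet integral $4\pi/B_{jj}$. By Dirichlet's principle, deleting the other slits cannot decrease $B_{jj}$. When they are deleted, $2B_{jj}$ is the least energy of a measure of mass two on $I_j\cup I_{-j}$, for the kernel $\ln|(p-\bar\zeta)/(p-\zeta)|$. Take the logarithmic equilibrium measures of the two arcs, whose capacities are at least $r_j/4$. This gives
$$0\le G_j\le B_{jj}\le t_j+C\ell_j.$$

The mean of $G_j$ on $|p-p_j|=r$ is a constant minus $\ln r$. So it is at most $C\ell_j$ for $r=\delta$. By Harnack's inequality and the maximum principle, $G_j\le C\ell_j$ outside this circle and its mirror image.

**The series.** Outside the discs of radius $\delta$, the $n$th term of $T$, or of any fixed derivative of $T$ in $y,s$, is now bounded by
$$\prod_j\exp(-t_jn_j^2+C\ell_j|n_j|). \tag{A.3}$$
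The sum of the $j$th factor over $n_j$ is $1+O(|p_j|^{-2})$, so (A.3) is summable. In the $k$th disc there is an extra factor $e^{t_k|n_k|}$, and the sum is $O(|p_k|^C)$.

Put $\vartheta_j(\xi)=\sum_{n\in\mathbb Z}e^{-t_jn^2+in\xi}$. It is positive by Poisson summation, and it equals $1+O(e^{-t_j})$. By (A.2) there is a centred Gaussian vector $\xi$ with covariance $2(B-\operatorname{diag}t_j)$, and $\theta(z)$ is the expectation of $\prod_j\vartheta_j(z_j+\xi_j)$. Therefore $\theta\ge\prod_j\min\vartheta_j\ge1/C$.

Green's formula for $G_j$ and $\operatorname{Im}\Omega_1$ gives $E_j=1-2iU_j/p+O(p^{-2})$. Hence
$$T=\theta-2\theta_y/p+O(p^{-2}). \tag{A.4}$$

**The limit $N\to\infty$.** By Montel's theorem and reflection across the ovals, $\Omega_{\pm1}$ and all $E_j$ converge along a subsequence, locally uniformly up to the banks. The bounds above persist in the limit. So does (A.1), applied to $h$, $E_j$, $T$ and the derivatives of $T$, because the $k$th integral is $O(r_k|p_k|^C)$.

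The limits thus have the properties in Lemma 2.1, and by uniqueness the whole sequence converges. Dominated convergence with (A.3) gives parts 1 and 3 of Lemma 2.2. Finally, insert
$$\frac1{p-\zeta}=\sum_{i<n}\frac{\zeta^i}{p^{i+1}}+\frac{\zeta^n}{p^n(p-\zeta)}$$
into (A.1) and use (2.1). This gives part 2, and shows that the coefficients converge as $N\to\infty$. In particular (A.4) remains valid. ∎

## Appendix B

We prove Lemma 3.1. The Riccati equation $w''+3ww'+w^3+aw=k^3$ has a formal solution $w=k-a/(3k)+\cdots$. Its coefficients are found recursively, and they are real and periodic. Truncate the series so that the error in the equation is $O(k^{-2n})$, and put
$$q(k)=\int_0^Yw(y,k)\,dy,\qquad \eta_i=w(y,\omega^ik),\quad i=0,1,2.$$

Substitute
$$\Big(\chi,\frac{\chi'}k,\frac{\chi''}{k^2}\Big)=\sum_iX_i\Big(1,\frac{\eta_i}k,\frac{\eta_i'+\eta_i^2}{k^2}\Big).$$
The matrix of this substitution is periodic and tends to a constant Vandermonde matrix. Equation (3.1) becomes $X'=(\operatorname{diag}\eta_i+O(k^{-2n}))X$. The ratios $\zeta_i=X_i/X_0$ satisfy
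$$\zeta_i'-(\eta_i-\eta_0)\zeta_i=P_i(y,\zeta_1,\zeta_2),\qquad i=1,2,$$
where the $P_i$ are quadratic polynomials with periodic coefficients of size $O(k^{-2n})$.

Each $\eta_i-\eta_0$ is a constant plus $O(1/k)$. Integrating in the direction of decay, we see that the operator on the left has an inverse on continuous periodic functions of norm at most
$$\frac{C}{\min\{1,\operatorname{dist}(q(\omega^ik)-q(k),2\pi i\mathbb Z)\}}\le C|k|^n.$$
The contraction principle gives a periodic solution $\zeta=O(k^{-n})$. Then $X_0'/X_0=\eta_0+O(k^{-2n})$ is periodic, and the three estimates follow. ∎
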